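\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\ri}{\mathrm{i}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\mfc}{\mathfrak{c}}
\newcommand{\mfg}{\mathfrak{g}}
\newcommand{\mfk}{\mathfrak{k}}
\newcommand{\mfp}{\mathfrak{p}}
\newcommand{\mfL}{\mathfrak{L}}
\newcommand{\one}{\boldsymbol{1}}
\newcommand{\ext}{\mathrm{ext}}
\newcommand{\red}{\mathrm{red}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}

\begin{center}
\Large\textbf{A short proof of the duality between the hyperbolic
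Sutherland and the rational Ruijsenaars--Schneider--van Diejen
models of type $C_n$}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We give a short proof of Pusztai's theorem that the variables of the
rational $C_n$ Ruijsenaars--Schneider--van Diejen model are global
Darboux coordinates on the reduced phase space of the hyperbolic $C_n$
Sutherland model. One determinant identity produces the dual Lax matrix.
The symplectic form is then read off from a cross section built on the
states in which all Sutherland particles are at rest. The proof covers all
non-zero couplings and needs no Poisson brackets, Cauchy identities or
scattering theory.
\end{abstract}

\section{Introduction}

Two integrable many-particle systems are in \emph{action-angle duality} if
a symplectomorphism between their phase spaces turns the particle positions
of each into action variables of the other. Ruijsenaars \cite{R} discovered
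this relation for the models of type $A_n$. Feh\'er and
Klim\v{c}\'{\i}k \cite{FK} derived it from symplectic reduction for the pair
formed by the hyperbolic Sutherland and the rational
Ruijsenaars--Schneider models. The corresponding theorem for the $C_n$ root
system is due to Pusztai \cite{P}, and our purpose is to give a simpler proof
of it.

Let $\mfc=\{x\in\bR^n \mid x_1>\dots>x_n>0\}$, and fix non-zero real numbers
$g$ and $g_2$. The hyperbolic $C_n$ Sutherland model \cite{OP} lives on
$\cP^S=\{(q,p)\in\mfc\times\bR^n\}$ and has the Hamiltonian
\begin{equation}
H^S=\frac12\sum_{a=1}^n\Bigl(p_a^2+\frac{g_2^2}{\sinh^2(2q_a)}\Bigr)
+\sum_{a<b}\Bigl(\frac{g^2}{\sinh^2(q_a-q_b)}
+\frac{g^2}{\sinh^2(q_a+q_b)}\Bigr).
\label{HS}
\end{equation}
The rational $C_n$ Ruijsenaars--Schneider--van Diejen (RSvD) model
\cite{vD} lives on $\cP^R=\{(\lambda,\theta)\in\mfc\times\bR^n\}$. Its
Hamiltonian is $H^R=\sum_a|z_a(\lambda)|\cosh(2\theta_a)$, where
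\begin{equation}
z_a(\lambda)=-\Bigl(1+\frac{\ri g_2}{\lambda_a}\Bigr)
\prod_{b\neq a}\Bigl(1+\frac{2\ri g}{\lambda_a-\lambda_b}\Bigr)
\Bigl(1+\frac{2\ri g}{\lambda_a+\lambda_b}\Bigr)\neq0 .
\label{z}
\end{equation}
It is shown in \cite{P} that $\cP^S$ and $\cP^R$ are global models of one
reduced phase space. The main result, Theorem 14 there, states that the
reduced symplectic form on $\cP^R$ is
$2\sum_a\dd\theta_a\wedge\dd\lambda_a$. The duality follows from it.

The original proof has three substantial parts. First, the functions
\eqref{z} are extracted from the Sutherland Lax matrix in \cite{P0}, using
Jacobi's theorem on minors, Cauchy determinants, and an asymptotic argument
that selects one of two solutions. Second, functional identities for Cauchy
matrices show that every point of $\cP^R$ occurs. Third, the Poisson brackets
of the coordinates are recovered from those of two auxiliary families of
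invariants. This bracket computation was carried over to the hyperbolic and
trigonometric $BC_n$ models in \cite{P2,G}. For the hyperbolic van Diejen
systems, canonicity was instead obtained from scattering theory \cite{P3}.

We replace the first part by a determinant identity, the second by a
compactness argument, and the third by a choice of gauge in which the
canonical one-form is visibly $2\sum_a\lambda_a\dd\theta_a$. The closest
precedent known to us is the work of Feh\'er and Marshall \cite{FM} on a
related RSvD-type system. They use the free flows to reduce canonicity to
the commutativity of the angles, and they exploit complex conjugation in the
remaining bracket computation. The same two symmetries underlie our choice
of gauge, which leaves no bracket to compute. The reduction set-up, the dual
Lax matrix and the definition of the variables are those of \cite{P0,P}, but
no result of these papers is assumed.

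Section 2 describes the reduction, and Section 3 recalls, with proof, how it
yields the Sutherland phase space. The new arguments are in Section 4, which
ends with the main result, Theorem \ref{main}. In Section 5 we deduce the
duality.

\section{Preliminaries}

Put $N=2n$. The indices $a,b$ run from $1$ to $n$, and $j,l$ from $1$ to
$N$. We extend every $x\in\bR^n$ by $x_{n+a}=-x_a$, and write $Q$, $\Lambda$,
$\Theta$ for the $N\times N$ diagonal matrices with entries $q_j$,
$\lambda_j$, $\theta_j$. A scalar added to a matrix means a multiple of the
identity. Let
\begin{equation}
C=\begin{bmatrix}0&\one_n\\ \one_n&0\end{bmatrix},\qquad
G=U(n,n)=\{y\in GL(N,\bC)\mid y^*Cy=C\}.
\end{equation}
The subgroup $K=G\cap U(N)$ consists of the unitary matrices commuting with
$C$. The Lie algebra of $G$ is $\mfg=\mfk\oplus\mfp$, where $\mfk$ is the Lie
algebra of $K$ and $\mfp$ is the space of Hermitian matrices anticommuting
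with $C$. Note that $Q,\Lambda,\Theta\in\mfp$, and that
\begin{equation}
\tr(XY)=0\qquad(X\in\mfk,\ Y\in\mfp).
\label{orth}
\end{equation}
The $\mfk$-part of $Y\in\mfg$ is $Y_+=(Y-Y^*)/2$. By the $KAK$ decomposition
\cite{K}, every $y\in G$ can be written as $k_Le^Qk_R^{-1}$ with
$k_L,k_R\in K$ and $q_1\geq\dots\geq q_n\geq0$.

For $V\in\bC^N$ with $V^*V=N$ and $CV=-V$, set
\begin{equation}
\xi(V)=\ri g(VV^*-1)+\ri(g-g_2)C\in\mfk .
\label{xi}
\end{equation}
We have $k\xi(V)k^{-1}=\xi(kV)$ for $k\in K$. These matrices form an adjoint
orbit $\cO$ of $K$, with symplectic form
$\omega^{\cO}_\rho([X,\rho],[Z,\rho])=\tr(\rho[X,Z])$. Let $E$ be the vector
with $E_a=-E_{n+a}=1$. The diagonal of $\xi(E)$ vanishes, and each of its
other entries is one of the non-zero imaginary numbers $\pm\ri g$,
$-\ri g_2$.

The space to be reduced is
\begin{equation}
\cP^{\ext}=G\times\mfg\times\cO\ni(y,Y,\rho),\qquad
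\omega^{\ext}=-\dd\tr(Yy^{-1}\dd y)+\omega^{\cO}.
\label{omegaext}
\end{equation}
The group $K\times K$ acts on it by
\begin{equation}
(k_L,k_R).(y,Y,\rho)=(k_Lyk_R^{-1},\,k_RYk_R^{-1},\,k_L\rho k_L^{-1}),
\end{equation}
with equivariant momentum map $((yYy^{-1})_++\rho)\oplus(-Y_+)$. Let $\mfL_0$
be the zero set of this map. The circle $U(1)_*$ of pairs of equal scalars
acts trivially, and its component of the momentum map vanishes identically.
We may therefore reduce by $\Gamma=(K\times K)/U(1)_*$.

We shall see that the compact group $\Gamma$ acts freely on $\mfL_0$. Under
this condition the Marsden--Weinstein theorem \cite{MW} states that $\mfL_0$
is an embedded submanifold, that
$\pi\colon\mfL_0\to\cP^{\red}=\mfL_0/\Gamma$ is a principal $\Gamma$-bundle,
and that $\cP^{\red}$ has a unique symplectic form $\omega^{\red}$ with
\begin{equation}
\pi^*\omega^{\red}=\omega^{\ext}|_{\mfL_0}.
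\label{MW}
\end{equation}
A smooth map $\sigma$ into $\mfL_0$ is called a \emph{global cross section}
if $\pi\circ\sigma$ is a diffeomorphism onto $\cP^{\red}$.

\section{The Sutherland model of the reduced phase space}

The Sutherland Lax matrix $L=L(q,p)\in\mfp$ has the entries
\begin{equation}
L_{jj}=p_j,\qquad
L_{jl}=-\frac{\xi(E)_{jl}}{\sinh(q_j-q_l)}\quad(j\neq l),
\label{L}
\end{equation}
so that $H^S=\frac14\tr(L^2)$. The following fact and its proof are standard
(see e.g.\ \cite{FP,P}).

\begin{proposition}\label{Sutherland}
The group $\Gamma$ acts freely on $\mfL_0$, and
$\sigma^S(q,p)=(e^Q,L(q,p),\xi(E))$ is a global cross section defined on
$\cP^S$. Moreover,
\begin{equation}
\omega^S:=(\pi\circ\sigma^S)^*\omega^{\red}
=2\sum_{a=1}^n\dd q_a\wedge\dd p_a .
\label{omegaS}
\end{equation}
\end{proposition}

\begin{proof}
Every orbit in $\cP^{\ext}$ contains a point $(e^Q,Y,\xi(V))$ with
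$q_1\geq\dots\geq q_n\geq0$. Such a point belongs to $\mfL_0$ if and only if
$Y\in\mfp$ and
\begin{equation}
\sinh(q_j-q_l)\,Y_{jl}=-\xi(V)_{jl}\qquad\text{for all }j,l.
\label{constraint}
\end{equation}
The diagonal equations give $|V_j|=1$. Thus $V=mE$ for a diagonal $m\in K$,
and after acting with $(m^{-1},m^{-1})$ we may assume $V=E$. The remaining
equations then say that $q\in\mfc$ and $Y=L(q,p)$ for some $p$. Hence the
image of $\sigma^S$ lies in $\mfL_0$ and meets every orbit there.

Suppose that $(k_L,k_R).\sigma^S(q,p)=\sigma^S(q',p')$. Then
$k_Le^{2Q}k_L^{-1}=e^{2Q'}$, so $q=q'$, the matrix $k_L$ is diagonal, and
$k_R=k_L$. As $k_L$ commutes with $\xi(E)$, it is a scalar, and so $p=p'$.
Therefore the action is free and $\pi\circ\sigma^S$ is bijective. By
\eqref{MW} we have $\omega^S=-\dd\tr(L\,\dd Q)$, which is \eqref{omegaS}.
This form is non-degenerate, so $\pi\circ\sigma^S$ is a bijective immersion,
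and hence a diffeomorphism.
\end{proof}

\section{The RSvD model of the reduced phase space}

For $(\lambda,\theta)\in\cP^R$, define the vector $\cF(\lambda,\theta)$ and
the RSvD Lax matrix $\cA(\lambda,\theta)$ of \cite{P0,P} by
\begin{gather}
\cF_a=e^{\theta_a}|z_a|^{1/2},\qquad
\cF_{n+a}=e^{-\theta_a}\,\overline{z_a}\,|z_a|^{-1/2},
\label{F}\\
\cA_{jl}=\frac{2\ri g\,\cF_j\overline{\cF_l}+2\ri(g-g_2)C_{jl}}
{2\ri g+\lambda_j-\lambda_l}.
\label{A}
\end{gather}
By inspection, $\cA$ is Hermitian and $H^R=\frac12\tr\cA$. Since
$e^{\Theta}Ce^{\Theta}=C$, we also have
\begin{equation}
\cF(\lambda,\theta)=e^{\Theta}\cF(\lambda,0),\qquad
\cA(\lambda,\theta)=e^{\Theta}\cA(\lambda,0)e^{\Theta}.
\label{shift}
\end{equation}

\subsection{Diagonalization of the Lax matrix $L$}

Fix $(q,p)\in\cP^S$, and put $f=e^QE$ and $\chi(w)=\det(w-L)$. Since
$CLC=-L$, we have $\chi(w)=\det(w+L)=\chi(-w)$. Definition \eqref{L} gives
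$e^{-Q}Le^{Q}-e^{Q}Le^{-Q}=2\xi(E)$. Multiplying by $e^Q$ on both sides, we
obtain the commutation relation
\begin{equation}
(L+2\ri g)e^{2Q}-e^{2Q}L=2\ri g\,ff^*+2\ri(g-g_2)C .
\label{comm}
\end{equation}

\begin{lemma}\label{resolvent}
As rational functions of $w$,
\begin{equation}
\frac{\chi(w+2\ri g)}{\chi(w)}
=1-2\ri g\,\frac{w+\ri g}{w+\ri g_2}\,f^*C(w-L)^{-1}f .
\label{key}
\end{equation}
\end{lemma}

\begin{proof}
Set $T=e^{2Q}C$, $M=L+\ri g$, $h=f^*C$ and $c=\ri(g-g_2)$. From
$Ce^Q=e^{-Q}C$ and $CE=-E$ we get $T^2=1$ and $hT=-h$. Multiplied by $C$ on
the right, \eqref{comm} reads $MT+TM=2c+2\ri g\,fh$. Hence, for $s\in\bC$,
\[
(sT-c)(s+M)-(s-M)(sT+c)=s(MT+TM-2c)=2\ri gs\,fh .
\]
As $h(sT+c)=(c-s)h$, for $s\neq c$ this can be written as
\[
(sT-c)(s+M)=\Bigl(s-M-\frac{2\ri gs}{s-c}\,fh\Bigr)(sT+c).
\]
The involution $T$ is traceless, so $\det(sT\pm c)=(c^2-s^2)^n$. Take
determinants and use that $fh$ has rank one. For generic $s$ we find
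\[
\det(s+M)=\det(s-M)\Bigl(1-\frac{2\ri gs}{s-c}\,h(s-M)^{-1}f\Bigr).
\]
Substituting $s=w+\ri g$ gives \eqref{key}.
\end{proof}

\begin{lemma}\label{diag}
There are smooth maps $\cS\colon\cP^S\to\cP^R$ and $U\colon\cP^S\to K$ such
that, with $(\lambda,\theta)=\cS(q,p)$ and $U=U(q,p)$,
\begin{equation}
U^{-1}LU=\Lambda,\qquad U^{-1}e^QE=\cF(\lambda,\theta),\qquad
U^{-1}e^{2Q}U=\cA(\lambda,\theta).
\label{conj}
\end{equation}
Moreover, $\cS(q,-p)=(\lambda,-\theta)$.
\end{lemma}

\begin{proof}
Since $L$ is Hermitian and $g_2\neq0$, the real poles of the right side of
\eqref{key} are at most simple. The zeros of $\chi(w)$ are real and those of
$\chi(w+2\ri g)$ are not, so nothing cancels on the left side. Thus all zeros
of $\chi$ are simple. As $\chi$ is even, they are
$\pm\lambda_1,\dots,\pm\lambda_n$ with $\lambda\in\mfc$.

Let $u_a$ be a unit eigenvector of $L$ for $\lambda_a$. Then $u_{n+a}=Cu_a$
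is a unit eigenvector for $-\lambda_a$. The matrix $U$ with columns $u_j$
belongs to $K$ and satisfies $U^{-1}LU=\Lambda$. Put $F=U^{-1}f$. Taking
residues in \eqref{key} at $w=\lambda_a$ gives
\[
F_a\overline{F_{n+a}}
=-\frac{\lambda_a+\ri g_2}{2\ri g(\lambda_a+\ri g)}\,
\frac{\chi(\lambda_a+2\ri g)}{\chi'(\lambda_a)}=z_a(\lambda),
\]
where we inserted $\chi(w)=\prod_b(w-\lambda_b)(w+\lambda_b)$. In particular
$F_a\neq0$. Fix the phase of $u_a$ by requiring $F_a=u_a^*f>0$, and define
$\theta_a$ by
\begin{equation}
|u_a^*f|=e^{\theta_a}|z_a(\lambda)|^{1/2}.
\label{theta}
\end{equation}
Then $F=\cF(\lambda,\theta)$. Conjugating \eqref{comm} by $U$ and comparing
its entries with \eqref{A} yields the last relation in \eqref{conj}. Simple
eigenvalues and their eigenlines depend smoothly on the matrix, so $U$ and
$\cS(q,p):=(\lambda,\theta)$ are smooth.

Finally, \eqref{L} shows that $L(q,-p)=-\overline{L(q,p)}$. This matrix has
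the same spectrum as $L(q,p)$, and $\overline{u_{n+a}}$ is a unit eigenvector
of it for $\lambda_a$. Since $f$ is real, reversing $p$ replaces the left
side of \eqref{theta} by $|F_{n+a}|=e^{-\theta_a}|z_a|^{1/2}$. Hence it
replaces $\theta$ by $-\theta$.
\end{proof}

\subsection{Global properties of the map $\cS$}

Taking traces in \eqref{conj}, we see that $(\lambda,\theta)=\cS(q,p)$
implies
\begin{equation}
H^S(q,p)=\frac12\sum_{a=1}^n\lambda_a^2,\qquad
\sum_{a=1}^n\cosh(2q_a)=H^R(\lambda,\theta).
\label{energies}
\end{equation}

\begin{lemma}\label{diffeo}
The map $\cS$ is a diffeomorphism of $\cP^S$ onto $\cP^R$, and it carries the
set $\{p=0\}$ onto the set $\{\theta=0\}$.
\end{lemma}

\begin{proof}
Consider the open subset of $\cP^R$ on which $\cA$ has simple spectrum. There
the $a$th largest eigenvalue $\alpha_a$ of $\cA$ and its spectral projection
$\Pi_a$ are smooth functions. By \eqref{conj}, this subset contains every
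point $\cS(q,p)$, and at such a point
\[
q_a=\tfrac12\ln\alpha_a,\qquad p_a=L_{aa}=\tr(\Lambda\Pi_a).
\]
Thus $\cS$ has a smooth left inverse near its image, so it is an injective
immersion. The dimensions agree, so its image is open.

The image is also closed. Indeed, take a sequence in $\cP^S$ whose image
converges in $\cP^R$. By \eqref{energies}, both $H^S$ and $q$ are bounded
along it. By \eqref{HS}, the bound on $H^S$ keeps $p$ bounded and keeps $q$
away from the walls of $\mfc$. A subsequence therefore converges in $\cP^S$,
and its limit is the required preimage. Since $\cP^R$ is connected, $\cS$ is
onto.

By Lemma \ref{diag}, the bijection $\cS$ intertwines the involutions
$p\mapsto-p$ and $\theta\mapsto-\theta$, so it matches their fixed points.
\end{proof}

\subsection{The reduced symplectic form}

We can now prove Theorem 14 of \cite{P}, together with the global
parametrization on which its statement rests.

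\begin{theorem}\label{main}
Let $g$ and $g_2$ be any non-zero real numbers. For every
$(\lambda,\theta)\in\cP^R$, the matrix $\cA=\cA(\lambda,\theta)$ is a positive
definite element of $G$. The map
\begin{equation}
\sigma^R(\lambda,\theta)
=\bigl(\cA^{1/2},\,\Lambda,\,\xi(\cA^{-1/2}\cF)\bigr)
\end{equation}
is a global cross section defined on $\cP^R$, and
\begin{equation}
\omega^R:=(\pi\circ\sigma^R)^*\omega^{\red}
=2\sum_{a=1}^n\dd\theta_a\wedge\dd\lambda_a .
\end{equation}
\end{theorem}

\begin{proof}
By Lemma \ref{diffeo} we can write $(\lambda,\theta)=\cS(q,p)$. Then
\eqref{conj} shows that $\cA$ is a positive definite element of $G$, that
$\cA^{1/2}=U^{-1}e^QU\in G$, and that $\cA^{-1/2}\cF=U^{-1}E$. In other
words, $\sigma^R(\lambda,\theta)=(U^{-1},U^{-1}).\sigma^S(q,p)$. Hence
$\sigma^R$ is a smooth map into $\mfL_0$, and
\begin{equation}
\pi\circ\sigma^R=\pi\circ\sigma^S\circ\cS^{-1}
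\label{triangle}
\end{equation}
is a diffeomorphism.

To find $\omega^R$ we change the gauge. By Lemma \ref{diffeo} we have
$\cS^{-1}(\lambda,0)=(q^0,0)$, where $q^0$ depends smoothly on $\lambda$. Let
$Q_0$ and $U_0$ be the values of $Q$ and $U$ at $(q^0,0)$, and define
\begin{equation}
y(\lambda,\theta)=e^{Q_0}\,U_0\,e^{\Theta}\in G .
\label{y}
\end{equation}
Relations \eqref{conj} at $(q^0,0)$, combined with \eqref{shift}, give
\[
y^*y=\cA(\lambda,\theta),\qquad y^*E=\cF(\lambda,\theta).
\]
So $k=y\cA^{-1/2}$ is a unitary element of $G$, and
$k^{-1}E=k^*E=\cA^{-1/2}\cF$. It follows that
\[
\tau:=(y,\Lambda,\xi(E))=(k,1).\sigma^R .
\]
Thus $\pi\circ\tau=\pi\circ\sigma^R$, and \eqref{MW} gives
$\omega^R=\tau^*\omega^{\ext}$. The $\cO$-component of $\tau$ is constant, so
$\omega^R=-\dd\tr(\Lambda y^{-1}\dd y)$. Since $\Lambda$ commutes with
$\Theta$ and $U_0\Lambda U_0^{-1}=L(q^0,0)$, we get from \eqref{y}
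\[
\tr(\Lambda y^{-1}\dd y)
=\tr\bigl(L(q^0,0)\,\dd Q_0\bigr)+\tr(\Lambda U_0^{-1}\dd U_0)
+\tr(\Lambda\,\dd\Theta).
\]
The first term vanishes because $L(q^0,0)$ has zero diagonal. The second
vanishes by \eqref{orth}. The third equals $2\sum_a\lambda_a\dd\theta_a$, and
applying $-\dd$ completes the proof.
\end{proof}

We add some remarks on the relation to earlier work. The map
$(\lambda,\theta,\gamma)\mapsto\gamma.\sigma^R(\lambda,\theta)$ from
$\cP^R\times\Gamma$ to $\mfL_0$ is the trivialization of the principal bundle
given by $\sigma^R$. It is the diffeomorphism $\Upsilon^R$ of \cite{P}, so
our $\omega^R$ is exactly the form considered there. The square root in
$\sigma^R$ is what led to the use of Poisson brackets in \cite{FK,P}. The
gauge \eqref{y} is not explicit either, but its implicit factors $e^{Q_0}$
and $U_0$ contribute nothing to the one-form. The technical assumption
$g_2\neq2g$ of \cite{P0,P} was not needed.

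Reading eigenvector components from the residues of a rank one perturbation
determinant is a classical device. The extra step in Lemma \ref{resolvent}
is the removal of the full rank term $2\ri(g-g_2)C$ of \eqref{comm} by the
factors $sT\pm c$, which are modelled on the intertwiners of graded affine
Hecke algebras \cite{L}. An analogue of the relation $hT=-h$ is used in
\cite{FM}, where it is solved by inverting a Cauchy-type matrix.

\section{The duality and the dynamics}

By \eqref{triangle}, the map $\cS$ is the transition map between the two
models of $\cP^{\red}$. Proposition \ref{Sutherland}, Theorem \ref{main} and
the relations \eqref{conj} therefore give the duality of \cite{P}.

\begin{corollary}
The map $\cS\colon(\cP^S,\omega^S)\to(\cP^R,\omega^R)$ is a
symplectomorphism. Let $\phi\in C^\infty(\mfg)$ be $\mathrm{Ad}$-invariant and
let $\psi\in C^\infty(G)$ be $K\times K$-invariant. If
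$(\lambda,\theta)=\cS(q,p)$, then
\[
\phi(L(q,p))=\phi(\Lambda),\qquad
\psi\bigl(\cA(\lambda,\theta)^{1/2}\bigr)=\psi(e^Q).
\]
Hence $(\lambda,\theta)$ are global action-angle variables for all the
Hamiltonians $\phi\circ L$, including $H^S$. Likewise $(q,p)$ are global
action-angle variables for all the Hamiltonians $\psi\circ\cA^{1/2}$,
including $H^R$.
\end{corollary}

Each of these flows is a translation in $\theta$ or in $p$. It is thus
complete, and it preserves the spectrum of $L$ or of $\cA$, respectively.
The solution algorithms of \cite{P} for the two models also follow. With the
convention $\dd H=\omega(X_H,\cdot)$, equation \eqref{energies} shows that
$H^S$ generates $\dot\theta_a=\lambda_a/2$ and that $H^R$ generates
$\dot p_a=-\sinh(2q_a)$. By \eqref{L}, \eqref{shift} and \eqref{conj}, the
numbers $e^{\pm2q_a(t)}$ along the Sutherland flow and $\pm\lambda_a(t)$ along
the RSvD flow are then the eigenvalues of
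\[
e^{2Q}e^{tL}\qquad\text{and}\qquad\Lambda-\tfrac{t}{2}\,(\cA-\cA^{-1}),
\]
respectively, where $Q$, $L$, $\Lambda$ and $\cA$ are evaluated at the
initial point.

\end{document}
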